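\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\def\real{\mathbb{R}}
\def\complex{\mathbb{C}}
\def\osc{\operatorname{osc}}
\def\AAA{\mathcal{A}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\NN{\mathcal{N}}
\def\RR{\mathcal{R}}

\begin{document}
\title{Linear response formula at the onset of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\RR(t)=\int\varphi\,d\mu_t$, where $\varphi$ is $C^2$ and $\mu_t$ is a physical measure of a smooth family $f_t$. For piecewise expanding unimodal maps, Baladi and Smania showed that differentiability of $\RR$ is governed by tangency of $f_t$ to the topological class of $f_0$. We prove that no such condition is needed at the accumulation of period doubling. If $f_0$ has a Feigenbaum attractor, in any dimension, then $\RR$ is differentiable at zero in the classical sense, for every perturbation, and $\RR'(0)$ is the Abel sum of Ruelle's series. This applies to the logistic family and to strongly dissipative H\'enon maps. In the logistic family, the nonhyperbolic parameters with linear response are all infinitely renormalisable, and they have positive Hausdorff dimension in every window.
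\end{abstract}
\maketitle

\section{Introduction}

An invariant probability measure $\mu$ of a map $f$ is {\it physical} if the averages $\frac1N\sum_{k<N}\delta_{f^k(x)}$ converge to $\mu$ for a set of $x$ of positive Lebesgue measure. Given a smooth family $f_t$ through $f_0=f$, physical measures $\mu_t$, and a smooth observable $\varphi$, put $\RR(t)=\int\varphi\,d\mu_t$. The linear response problem asks whether $\RR'(0)$ exists, and how to compute it from $f$ and $v=\partial_tf_t|_{t=0}$.

For mixing uniformly hyperbolic attractors, Ruelle \cite{Ru1} proved that $\RR'(0)=\Psi(1)$, where
\begin{equation}\label{susc}
\Psi(z)=\sum_{k=0}^\infty z^k\int D(\varphi\circ f^k)(f(x))\,v(x)\,d\mu_0(x)
\end{equation}
is the susceptibility function. He later proposed \cite{Ru2} that the formula might survive in families with bifurcations, such as the logistic family $q_a(x)=1-ax^2$, provided that the series is resummed and the derivative is taken in the sense of Whitney. We refer to \cite{Ba} for a survey. Linear response without structural stability was obtained by Dolgopyat \cite{Do} for certain partially hyperbolic maps, and Galatolo and Sorrentino \cite{GS} treated Diophantine rotations.

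For unimodal maps, the known results follow a dichotomy found by Baladi and Smania \cite{BS1} in the piecewise expanding case. There, under mild assumptions, a resummation of $\Psi(1)$ gives $\RR'(0)$ if $f_t$ is tangent to the topological class of $f$, while $\RR$ fails to be Lipschitz for some $\varphi$ if $f_t$ is transversal (see also \cite{dLS}). For smooth unimodal maps, linear response was proved along topological classes of Misiurewicz maps \cite{Ru3} and of slowly recurrent maps \cite{BS2}. The logistic family is transversal, and the results about it have been negative. The function $\RR$ is discontinuous at many nonhyperbolic parameters \cite{Th}, \cite{DT}, and it has square root singularities even after restriction to good parameters \cite{BBS}. To our knowledge, no bifurcation parameter of the logistic or H\'enon family was known at which linear response holds.

\smallskip
Our main result (Theorem~\ref{main}) is that the accumulation point of period doubling is such a parameter. No tangency is assumed, and no parameters are discarded. The perturbed maps may be periodic or chaotic, and may have several physical measures or none, since the theorem controls the time averages directly.

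The mechanism involves the two Feigenbaum constants $\delta=4.669\ldots$ and $\lambda=-0.3995\ldots$. A perturbation of size $t$ preserves the first $n$ renormalisations, where $\delta^{-n}\approx|t|$. Whatever happens at deeper levels can change $\RR(t)$ by no more than the oscillation of $2^{-n}\sum_{j<2^n}\varphi\circ f_t^j$ on the $n$-th renormalisation domain. The obvious bound for this oscillation is the mean diameter of the $2^n$ pieces of the attractor. This is larger than $0.27^n$, while $\delta^{-1}=0.214\ldots$, so it does not suffice. But $\lambda$ is negative, the pieces come with both orientations, and for $C^2$ observables their contributions partly cancel. We show that the oscillation decays at the rate $|\lambda|/2$. Linear response then comes from the inequality
$$
\delta\,|\lambda|=1.865\ldots<2\,.
$$

The proof rests on Lanford's computer-assisted theorem \cite{La} on the doubling fixed point, and needs no further machine computation. Several of the tools have earlier sources. We use Feigenbaum's presentation functions \cite{Fe}. The $z$-dependent operator acting on perturbations is a version of the one used by Kuznetsov and Pikovsky \cite{KP} to study periodic forcing. Lanford's spectral picture was extended to finite smoothness in \cite{Da}, \cite{dFdMP}, and to higher dimensions in \cite{CEK}, \cite{dCLM}. What is new is the comparison between the renormalisation of observables and that of perturbations, and the exact renormalisation identity for $\Psi(z)$.

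\smallskip
Here is an informal list of the results.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item At a Feigenbaum attractor, $\Psi(z)$ is holomorphic in the unit disc and has a limit $\Psi_1$ as $z\uparrow1$. This limit is given by an exponentially convergent series (Proposition~\ref{abel}).
\item For every perturbation, $\RR(t)=\RR(0)+t\Psi_1+O(|t|^{1+\xi})$ with $\xi>0$ (Theorem~\ref{main}). This covers logistic and H\'enon maps (Proposition~\ref{examples}).
\item Each window of the logistic family contains a Cantor set of positive dimension where the same expansion holds uniformly. There $\RR$ is Whitney $C^{1+\xi}$, with the derivative predicted by Ruelle (Theorem~\ref{cantor}).
\item Linear response fails at every nonhyperbolic logistic parameter which is not infinitely renormalisable (Theorem~\ref{nec}).
\item Statement (ii) is false for $C^1$ observables (Proposition~\ref{C1}).
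\end{enumerate}

The parameters in (iii) have zero Lebesgue measure \cite{Ly2}, and we do not address the Whitney differentiability conjectures of \cite{BS1} for Collet--Eckmann maps. Nor do we decide exactly which infinitely renormalisable parameters have linear response; not all of them do (Remark~\ref{baire}). We have not tried to optimise $\xi$.

\smallskip
Section~\ref{setting} introduces Feigenbaum attractors and renormalisation towers. Section~\ref{spectra} contains the spectral estimates, which are applied to $\Psi(z)$ in Section~\ref{sus} and to $\RR(t)$ in Section~\ref{proof}. Sections~\ref{logistic} and~\ref{necessity} deal with the logistic family. Two auxiliary proofs are placed in the appendices.

\section{The setting: Feigenbaum attractors and renormalisation towers}\label{setting}

\subsection{The doubling fixed point}\label{fixed}

We use the following theorem of Lanford \cite{La}. There is an even function $g(x)=G(x^2)$, analytic for $|x|<\sqrt8$, with
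\begin{equation}\label{FC}
g(0)=1\,,\qquad g(g(\lambda x))=\lambda g(x)\,,\qquad\lambda=g(1)\,.
\end{equation}
Let $T\psi(x)=\psi(1)^{-1}\psi(\psi(\psi(1)x))$ act on even bounded analytic functions on $\{|x^2-1|<5/2\}$ with $\psi(0)=1$. Then $DT(g)$ has a simple eigenvalue $\delta>1$, and the rest of its spectrum lies in the open unit disc. The values $\lambda=-0.39953\ldots$ and $\delta=4.66920\ldots$ are certified in \cite{BOT}.

Lanford's enclosure, in the form given in \cite[\S2]{HS}, says that
$G(u)=1-u\sum_{i\ge0}\nu_i\,(\frac{u-1}{2.5})^i$, where $(\nu_i)$ is within $10^{-4}$ in $\ell^1$ of
\begin{multline*}
(1.399535,\,-0.370203,\,-0.105164,\,0.046892,\,-0.006572,\\
-0.000924,\,0.000602,\,-0.000073,\,-0.000039,\,0,\,0,\ldots)\,.
\end{multline*}
It gives the crude bounds
\begin{equation}\label{G}
-1.53\le G'\le-1.25\,,\qquad0.2\le G''\le0.34\qquad\mbox{on }[0,1]\,.
\end{equation}
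Thus $g$ is concave on $[-1,1]$. Differentiating (\ref{FC}) twice at $0$ gives $g'(1)=1/\lambda$. It follows that
\begin{equation}\label{gbounds}
|g'|\le|\lambda|^{-1}\mbox{ on }[-1,1]\,,\quad
|g'|>1.1\mbox{ on }[|\lambda|,1]\,,\quad
|\lambda g'(\lambda x)|<\tfrac12\mbox{ if }|x|\le1.01\,.
\end{equation}

Let $d\ge1$, and give $\real^d=\real\times\real^{d-1}$ the sup norm. Fix $0<\iota\le0.01$, and put $I=[-1-\iota,1+\iota]$ and $B=I\times[-1,1]^{d-1}$. With $\sigma=1/7$, define
$$
F_*(x,y)=(g(x),0)\,,\quad\Lambda_*(x,y)=(\lambda x,\sigma y)\,,\quad S=F_*\circ\Lambda_*\,,\quad\pi(x,y)=(0,y)\,.
$$
Then $\Lambda_*^{-1}F_*^2\Lambda_*=F_*$, both $F_*$ and $\Lambda_*$ map $B$ into its interior, and $\|DS\|\le1/2$ on $B$. Note that $|\lambda|^3<\sigma<\lambda^2$. If $d=1$, then $y$ is absent and $\pi=0$. When no confusion can arise, $x$ also denotes a point of $\real^d$.

\subsection{Towers and perturbations}

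Let $\MM\subset\real^d$ be open and let $f:\MM\to\real^d$ be $C^3$.

\begin{definition}
A {\it tower} for $f$, with bound $K\ge2$, is a sequence of integers $p_n\ge1$ and of $C^3$ diffeomorphisms $\Lambda_n$ of $\real^d$, $n\ge0$, with the following properties. Starting from $F_0=f$, the maps
$$
F_{n+1}=\Lambda_n^{-1}\circ F_n^{p_n}\circ\Lambda_n
$$
are defined on $B$. For $n\ge1$, we have $2\le p_n\le K$; the sets $F_n(B)$ and $\Lambda_n(B)$ lie in $B$, at distance at least $1/K$ from $\partial B$; and the $C^3$ norms of $F_n$ on $B$ and of $\Lambda_n^{\pm1}$ on $[-2,2]^d$ are at most $K$. We write $P_n=p_0\cdots p_{n-1}$.

We say that $f$ has a {\it Feigenbaum attractor} if it has a tower such that $p_n=2$ for $n\ge1$ and $(F_n,\Lambda_n^{\pm1})\to(F_*,\Lambda_*^{\pm1})$ in $C^2$.
\end{definition}

Section~\ref{logistic} requires slightly more general towers. A small constant $\eta=\eta(B)$ and a large integer $m=m(B,K)$ will be fixed in the proofs of Proposition~\ref{products} and Theorem~\ref{main}. A level $n\ge1$ is {\it regular} if $p_n=2$ and $(F_n,\Lambda_n^{\pm1})$ is $\eta$-close to $(F_*,\Lambda_*^{\pm1})$ in $C^2$. The tower is {\it admissible} if any $m$ consecutive levels include at most $K$ irregular ones. For a Feigenbaum attractor, we merge finitely many levels into level $0$, so that all levels $n\ge1$ are regular.

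\begin{definition}
A {\it perturbation} of $f$ is a family $f_t:\MM\to\real^d$ with $f_0=f$, such that $(x,t)\mapsto f_t(x)$ is $C^2$ and the $f_t$ are uniformly bounded in $C^3$ on compact sets. We put $v=\partial_tf_t|_{t=0}$.
\end{definition}

This is the regularity of the $C^{2,3}$ perturbations of \cite{BS1}. We do not require $v$ to be of the form $X\circ f$.

\subsection{Maps with a Feigenbaum attractor}

Let $f(x)=\phi(x^2)$ be unimodal, with $\phi$ a $C^4$ diffeomorphism. Suppose that $f$ is infinitely renormalisable, and that all but finitely many of its renormalisations are doublings. Then the renormalisations are bounded in $C^3$ and converge to $g$ in $C^2$ (\cite{dMP}, \cite{dFdMP}, building on work of Sullivan and McMullen). Convergence on $[-1,1]$ gives convergence on $I$ after one more doubling. So $f$ has a Feigenbaum attractor. In particular, this holds for $q_{a_\infty}$, where $a_\infty=1.401155\ldots$ is the limit of the first cascade of the logistic family.

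The next statement is a version of the theorem of Collet, Eckmann and Koch \cite{CEK}. Since our coordinates differ from theirs, we prove it in Appendix~\ref{appB}.

\begin{proposition}\label{examples}
Let $f_{a,s}$ be real entire maps of $\complex^d$, depending continuously on real parameters $(a,s)$, with $f_{a,0}(x,y)=(q_a(x),0)$. For small $s$ there is $a(s)$, tending to $a_\infty$ as $s\to0$, such that $f_{a(s),s}$ has a Feigenbaum attractor.
\end{proposition}

This applies to the H\'enon maps $(1-ax^2+y,\,bx)$ for small $b\ne0$, since they are linearly conjugate to $(1-ax^2+sy,\,\pm sx)$ with $s=\sqrt{|b|}$.

\section{Two transfer operators and their spectral radii}\label{spectra}

\subsection{Definitions}

A {\it step} is a triple $(F,\Lambda,p)$, where $F:B\to B$, $\Lambda$ is a diffeomorphism with $\Lambda(B)\subset B$, and $p\ge1$. Put $\widehat F=\Lambda^{-1}F^p\Lambda$ and $x_j=F^j(\Lambda(x))$. For an observable $\varphi:B\to\real$, a deformation $v:B\to\real^d$, and a weight $z$, define
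\begin{align*}
\LL^z\varphi(x)&=\frac1p\sum_{j=0}^{p-1}z^j\varphi(x_j)\,,\\
\widetilde\AAA^zv(x)&=D\Lambda^{-1}(x_p)\sum_{i=0}^{p-1}z^{p-1-i}DF^{p-1-i}(x_{i+1})\,v(x_i)\,,\\
\AAA^zv&=\widetilde\AAA^zv-b+z^pD\widehat F\,b\,,\qquad\mbox{where }b=\pi\,\widetilde\AAA^zv(0)\,.
\end{align*}
We omit $z$ when $z=1$. Thus $\widetilde\AAA$ is the derivative of $F\mapsto\widehat F$ for fixed $\Lambda$. The terms containing $b$ come from a translation in $y$, which removes a spurious eigenvalue $1/\sigma>\delta$. The subscript $n$ refers to the step $(F_n,\Lambda_n,p_n)$ of a tower (the formulas also make sense for $n=0$), and the subscript $*$ refers to $(F_*,\Lambda_*,2)$. We use
$$
\|v\|_1=\|Dv\|_\infty+\|v\|_\infty\,,\qquad\|\varphi\|_2=\|D^2\varphi\|_\infty+\osc_B\varphi\,.
$$
The seminorm $\|\varphi\|_2$ vanishes on constants, and is equivalent to $\|D\varphi\|_1$.

\subsection{The operators at the fixed point}

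\begin{lemma}\label{A}
The spectral radius of $\AAA_*$ on $C^1(B,\real^d)$ is at most $\delta$.
\end{lemma}

\begin{proof}
Write $v=(v_1,v_2)\in\real\times\real^{d-1}$. Then
\begin{equation}\label{Astar}
\begin{aligned}
(\AAA_*v)_1&=\lambda^{-1}\bigl(v_1\circ S+g'(g(\lambda x))\,v_1\circ\Lambda_*\bigr)\,,\\
(\AAA_*v)_2&=\sigma^{-1}\bigl(v_2\circ S-v_2(S(0))\bigr)\,.
\end{aligned}
\end{equation}
Since $\frac32|\lambda|^{-1}<3.8$ and $\frac12\sigma^{-1}=3.5$, the bounds (\ref{gbounds}) give
\begin{equation}\label{LYA}
\|\AAA_*v\|_1\le3.8\,\|v\|_1+C\|v\|_\infty\,.
\end{equation}
By Hennion's theorem \cite{He}, the essential spectral radius is at most $3.8$ on every closed invariant subspace.

Let $E$ be the invariant subspace of those $v=(v_1(x),0)$ with $v_1$ even. The function $e=xg'-g$ satisfies $\AAA_*e=e$ and $e(0)=-1$. Moreover $DT(g)v=\AAA_*v+\lambda^{-1}v(1)e$ when $v(0)=0$. So, on even analytic functions modulo $e$, the operator $\AAA_*$ is $DT(g)$. Fix $\theta>\delta$. Lanford's theorem gives $\|\AAA_*^nv\|_\infty=O(\theta^n)$ for each even polynomial $v$, and then $\|\AAA_*^nv\|_1=O(\theta^n)$ by (\ref{LYA}). The finite rank spectral projector of $\AAA_*|_E$ for the eigenvalues of modulus larger than $\theta$ thus vanishes on a dense subspace. Hence it is zero, and the spectral radius on $E$ is at most $\delta$.

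A complement of $E$ consists of the pairs $(u,v_2)$ with $u(\cdot,0)$ odd. Since $(u\circ S,0)\in E$, the induced operator on the quotient by $E$ acts on $u$ by
\begin{equation}\label{quot}
u\mapsto\lambda^{-1}g'(g(\lambda x))\,u\circ\Lambda_*\,,
\end{equation}
and on $v_2$ as in (\ref{Astar}). Because $u(0)=0$, the $n$-th iterate of $u$ has sup norm at most $C\lambda^{-2n}|\lambda|^n\|u\|_1$. As (\ref{quot}) also satisfies (\ref{LYA}), its $C^1$ norm is $O(3.8^n)\|u\|_1$. The $n$-th iterate of $v_2$ vanishes at $0$, and its derivative is at most $3.5^n\|Dv_2\|_\infty$. So the spectral radius on the quotient is smaller than $\delta$.
\end{proof}

The cancellation described in the introduction takes place in the next proof.

\begin{lemma}\label{L}
There is $C$ such that $\osc\LL_*^n\varphi\le C(|\lambda|/2)^n\|\varphi\|_2$ for all $\varphi\in C^2(B)$ and $n\ge0$.
\end{lemma}

\begin{proof}
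We have $\LL_*\varphi=\frac12(\varphi\circ\Lambda_*+\varphi\circ S)$. Both $\Lambda_*$ and $S$ map $B$ into $\{|x|\le1\}$, so it suffices to bound the oscillation there. Put $\psi(x)=\varphi(x,0)$ and decompose
$$
\varphi=(\varphi-\psi)-(\psi\circ g-\psi)+\psi\circ g\,.
$$
The first term vanishes for $y=0$. Its $n$-th iterate is therefore $2^{-n}(\varphi-\psi)\circ\Lambda_*^n$, which is $O((\sigma/2)^n)\|\varphi\|_2$. For the second term, (\ref{FC}) gives
$$
\LL_*^n(\psi\circ g-\psi)(x)=2^{-n}\bigl(\psi(\lambda^ng(x))-\psi(\lambda^nx)\bigr)=O\bigl((|\lambda|/2)^n\bigr)\|\varphi\|_2\,.
$$

For the third term, let $J=g([-1,1])=[\lambda,1]$, and define $h:J\to J$ by $h(G(u))=G(\lambda^2u)$. By (\ref{FC}),
$$
\LL_*(\psi\circ g)=(\NN\psi)\circ g\,,\qquad\NN\psi(s)=\tfrac12\bigl(\psi(\lambda s)+\psi(h(s))\bigr)\,,\quad s\in J\,.
$$
At $s=G(u)$, we have
$$
h'=\lambda^2\frac{G'(\lambda^2u)}{G'(u)}\,,\qquad
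h''=\frac{h'}{G'(u)}\Bigl(\lambda^2\frac{G''}{G'}(\lambda^2u)-\frac{G''}{G'}(u)\Bigr)\,.
$$
By (\ref{G}), $|G'|$ is decreasing and $G''/G'$ takes values in $[-0.272,0]$. Hence
\begin{equation}\label{h}
\lambda^2\le h'\le0.196\,,\qquad|h''|\le0.043\,.
\end{equation}
Now
\begin{align*}
2(\NN\psi)'&=(\lambda+h')\,\psi'(\lambda s)+h'\,\bigl(\psi'(h)-\psi'(\lambda s)\bigr)\,,\\
2(\NN\psi)''&=\lambda^2\psi''(\lambda s)+(h')^2\psi''(h)+h''\psi'(h)\,.
\end{align*}
Since $\lambda<0<h'$, we have $|\lambda+h'|\le0.24$. Also $|J|<1.4$. Therefore
\begin{align*}
2\|(\NN\psi)'\|_\infty&\le0.24\,\|\psi'\|_\infty+0.275\,\|\psi''\|_\infty\,,\\
2\|(\NN\psi)''\|_\infty&\le0.043\,\|\psi'\|_\infty+0.2\,\|\psi''\|_\infty\,.
\end{align*}
So $\NN$ contracts the seminorm $\max(\|\psi'\|_\infty,2\|\psi''\|_\infty)$ by the factor $0.19<|\lambda|/2$.
\end{proof}

\subsection{Products of nearby operators}

From now on,
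$$
\Delta=4.7\,,\qquad\rho=0.21\,,\qquad\gamma=\rho\Delta=0.987<1\,.
$$
A step with a weight $z\in[0,1]$ is called {\it good} if $p=2$, $z\ge1-\eta$, and $(F,\Lambda^{\pm1})$ is $2\eta$-close to $(F_*,\Lambda_*^{\pm1})$ in $C^2(B)$.

\begin{proposition}\label{products}
If $\eta=\eta(B)$ is small and $m=m(B,K)$ is large, there is $C=C(B,K)$ with the following property. Consider $n$ steps with weights in $[0,1]$, whose periods and $C^2(B)$ norms (of $F$ and $\Lambda^{\pm1}$) are at most $2K$. Assume that any $m$ consecutive steps include at most $K$ which are not good. Then the corresponding products $\AAA^{(n)}$ and $\LL^{(n)}$ satisfy
$$
\|\AAA^{(n)}v\|_1\le C\Delta^n\|v\|_1\,,\quad
\|\LL^{(n)}\varphi\|_2\le C\rho^n\|\varphi\|_2\,,\quad
\|D\LL^{(n)}\varphi\|_\infty\le C\,0.6^n\|D\varphi\|_\infty\,.
$$
\end{proposition}

\begin{proof}
The operator $\AAA^z$ is a finite sum of terms $v\mapsto\omega\cdot(v\circ\psi)$, where $\psi:B\to B$ may be constant. For a good step, the matrices $\omega$ and the maps $\psi$ are $O(\eta)$-close in $C^1$ to those of $\AAA_*$. As in (\ref{LYA}), we get
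$$
\|\AAA^zv\|_1\le4\|v\|_1+C\|v\|_\infty\,,\qquad\|(\AAA^z-\AAA_*)v\|_\infty\le C\eta\|v\|_1\,.
$$
Since $\frac12(\lambda^2+\frac14)<0.205$, we also have $\|D^2\LL^z\varphi\|_\infty\le0.206\|D^2\varphi\|_\infty+C\|D\varphi\|_\infty$. The interpolation inequality $\|D\varphi\|_\infty\le\epsilon\|D^2\varphi\|_\infty+C_\epsilon\osc\varphi$ then gives
$$
\|\LL^z\varphi\|_2\le0.207\|\varphi\|_2+C\osc\varphi\,,\qquad\osc(\LL^z-\LL_*)\varphi\le C\eta\|\varphi\|_2\,.
$$
These constants depend only on $B$. By Lemmas~\ref{A}, \ref{L} and~\ref{aux}, if $\eta$ is small, a run of $k$ good steps multiplies $\|v\|_1$ by at most $C\,4.68^k$, and $\|\varphi\|_2$ by at most $C\,0.208^k$. It multiplies $\|D\varphi\|_\infty$ by at most $0.5^k$, because $\frac12(|\lambda|+\frac12)<0.5$.

Each remaining step, together with the constant of the run following it, costs an extra factor $C_1=C_1(B,K)$. There are at most $K(1+n/m)$ such steps. It suffices to take $m$ so large that $C_1^{K/m}\le1.004$.
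\end{proof}

Consider an admissible tower and $\varphi\in C^2$. For fixed $n$, the ranges of the functions $\LL_k\cdots\LL_n\varphi$, $k\ge n$, are nested intervals shrinking to a point. Calling this point $\int\varphi\,d\mu_n$ defines probability measures $\mu_n$, with
\begin{equation}\label{mu}
\mu_n=\frac1{p_n}\sum_{j<p_n}(F_n^j\circ\Lambda_n)_*\mu_{n+1}\,.
\end{equation}
We have $\LL_n(u\circ F_n-u)=p_n^{-1}(\hat u\circ F_{n+1}-\hat u)$, where $\hat u=u\circ\Lambda_n$. Iterating this identity shows that $\mu_n$ is $F_n$-invariant. The {\it attractor} is the support of $\mu_0$.

\section{The susceptibility function and its Abel sum $\Psi_1$}\label{sus}

Fix an admissible tower. Let $\Psi^{(n)}(z;v,\varphi)$ denote the series (\ref{susc}) for $(F_n,\mu_n)$. For a step, with the notation of Section~\ref{spectra}, put
$$
r^z(v,\varphi)(x)=\frac1p\sum_{0\le i<j<p}z^{j-i-1}D\varphi(x_j)\,DF^{j-i-1}(x_{i+1})\,v(x_i)+D(\LL^z\varphi)(x)\,b\,.
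$$
For steps bounded as in Proposition~\ref{products},
\begin{equation}\label{r}
\|r^z(v,\varphi)\|_1\le C\|v\|_1\|\varphi\|_2\,.
\end{equation}
The susceptibility function can be renormalised exactly:

\begin{lemma}\label{identity}
For each $n\ge0$, as formal power series in $z$,
$$
\Psi^{(n)}(z;v,\varphi)=\int r_n^z(v,\varphi)\,d\mu_{n+1}+\Psi^{(n+1)}(z^{p_n};\AAA_n^zv,\LL_n^z\varphi)\,.
$$
\end{lemma}

\begin{proof}
Write $F=F_n$ and $p=p_n$. By (\ref{mu}), the left-hand side is
$$
\frac1p\sum_{i=0}^{p-1}\sum_{k>i}z^{k-i-1}\int D\varphi(x_k)\,DF^{k-i-1}(x_{i+1})\,v(x_i)\,d\mu_{n+1}(x)\,.
$$
The terms with $k<p$ give the first part of $r_n^z$. For the others, write $k=p(l+1)+j$ with $l\ge0$ and $0\le j<p$. Then $z^{k-i-1}=z^{pl}z^jz^{p-1-i}$, and by the chain rule these terms add up to $\Psi^{(n+1)}(z^p;\widetilde\AAA_n^zv,\LL_n^z\varphi)$.

Now $\widetilde\AAA_n^zv-\AAA_n^zv=b-z^pDF_{n+1}b$. Put $\psi=\LL_n^z\varphi$ and $c_l=\int D(\psi\circ F_{n+1}^l)\,b\,d\mu_{n+1}$. The invariance of $\mu_{n+1}$ gives
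$$
\Psi^{(n+1)}(z^p;b-z^pDF_{n+1}b,\psi)=\sum_{l\ge0}z^{pl}(c_l-z^pc_{l+1})=c_0\,.
$$
This is the integral of the second part of $r_n^z$.
\end{proof}

Given $v\in C^1$ and $\varphi\in C^2$ on $\MM$, define $v_n=\AAA_{n-1}\cdots\AAA_0v$ and $\varphi_n=\LL_{n-1}\cdots\LL_0\varphi$. Our candidate for the derivative is
\begin{equation}\label{psi1}
\Psi_1=\sum_{n=0}^\infty\int r_n(v_n,\varphi_n)\,d\mu_{n+1}\,.
\end{equation}
By (\ref{r}) and Proposition~\ref{products}, its $n$-th term is $O(\gamma^n)$. In the piecewise expanding case, further conditions are needed to identify the resummed series with an Abel limit (\cite{BS1}, \cite{BMS}). Here none is required:

\begin{proposition}\label{abel}
For an admissible tower, $\Psi(z)$ is holomorphic in the open unit disc, and $\lim_{z\uparrow1}\Psi(z)=\Psi_1$.
\end{proposition}

\begin{proof}
Define $v_n^z$ and $\varphi_n^z$ like $v_n$ and $\varphi_n$, using the weight $z^{P_k}$ at level $k$ (with $P_0=1$). They are polynomials in $z$. Lemma~\ref{identity} gives
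\begin{equation}\label{iter}
\Psi(z)=\sum_{k<n}\int r_k^{z^{P_k}}(v_k^z,\varphi_k^z)\,d\mu_{k+1}+\Psi^{(n)}(z^{P_n};v_n^z,\varphi_n^z)\,.
\end{equation}
For $n\ge1$ we have $\|DF_n\|\le K$, so the last term is holomorphic when $|z|^{P_n}<1/K$. Letting $n\to\infty$ proves the first claim.

For $z<1$ close to $1$, let $n=n(z)$ be the least integer with $z^{P_n}\le1/(2K)$. Then $z^{P_{n-1-j}}\ge(2K)^{-2^{-j}}$ for $0\le j\le n-2$. So the weights at the levels $1\le k<n$ are at least $1-\eta$, except for a bounded number of final levels, each of which costs a bounded factor. Proposition~\ref{products} gives $\|v_k^z\|_1\le C\Delta^k$ and $\|\varphi_k^z\|_2\le C\rho^k$ for $1\le k\le n$, uniformly in $z$. Hence the $k$-th integral in (\ref{iter}) is $O(\gamma^k)$, and the last term is $O(\gamma^{n(z)})$. As $z\uparrow1$, we have $n(z)\to\infty$, and each integral tends to the corresponding term of (\ref{psi1}). Dominated convergence ends the proof.
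\end{proof}

\section{Proof of the main theorem}\label{proof}

We are ready to state the main result.

\begin{theorem}\label{main}
Let $f$ be a $C^3$ map with a Feigenbaum attractor, in any dimension $d\ge1$. Let $f_t$ be any perturbation of $f$, and let $\varphi$ be $C^2$. There are $\epsilon,\xi,C>0$ and a neighbourhood $U$ of the attractor with the following property. For $|t|<\epsilon$ and $x\in U$, either the $f_t$-orbit of $x$ converges to a hyperbolic cycle with one unstable direction, or
\begin{equation}\label{expansion}
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{k<N}\varphi(f_t^k(x))-\int\varphi\,d\mu_0-t\Psi_1\Bigr|\le C|t|^{1+\xi}\,.
\end{equation}
In particular, suppose that $\det Df_t\ne0$ almost everywhere. Then (\ref{expansion}) holds for Lebesgue almost every $x\in U$. For any choice of physical measures $\mu_t$ whose basins meet $U$ in positive measure, $\RR(t)=\int\varphi\,d\mu_t$ is differentiable at $0$, and
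$$
\RR'(0)=\Psi_1=\lim_{z\uparrow1}\Psi(z)\,.
$$
\end{theorem}

\begin{proof}
There are three steps. The first two only use that the tower is admissible.

\smallskip
{\bf Step 1: Continuing the tower down to the level where $\Delta^{-n}\approx|t|$.}

Put $F_{0,t}=f_t$. Given $F_{n,t}$, let $\widetilde F_t=\Lambda_n^{-1}F_{n,t}^{p_n}\Lambda_n$, and let $\beta_{n,t}$ solve
$$
\partial_t\beta_{n,t}=\pi\,(\partial_t\widetilde F_t)(\beta_{n,t})\,,\qquad\beta_{n,0}=0\,.
$$
Define
$$
\Lambda_{n,t}(x)=\Lambda_n(x+\beta_{n,t})\,,\qquad F_{n+1,t}=\Lambda_{n,t}^{-1}F_{n,t}^{p_n}\Lambda_{n,t}=\widetilde F_t(\,\cdot+\beta_{n,t})-\beta_{n,t}\,.
$$
Where defined, these maps are $C^2$ in $(x,t)$. Let $\AAA_{n,t}$, $\LL_{n,t}$ and $r_{n,t}$ correspond to the step $(F_{n,t},\Lambda_{n,t},p_n)$ with $z=1$. The choice of $\beta_{n,t}$ ensures that $v_{n,t}=\partial_tF_{n,t}$ satisfies
$$
v_{n+1,t}=\AAA_{n,t}v_{n,t}\,.
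$$

Choose $\eta_1=\eta_1(B,K)$ so small that the bounds $\|F_{n,t}-F_n\|_{C^2}\le\eta_1$ and $|\beta_{n,t}|\le\eta_1$ have the following consequences for $n\ge1$. The maps $F_{n,t}$ and $\Lambda_{n,t}$ send $B$ into its interior, the step has $C^2$ norms at most $2K$, and it is good if the level $n$ is regular. We claim that there is $\epsilon_1>0$ such that, for $n\ge1$ and $|t|\le\epsilon_1\Delta^{-n}$, the map $F_{n,t}$ is defined and
\begin{equation}\label{close}
\|F_{n,t}-F_n\|_{C^2}\le\eta_1\,,\qquad|\beta_{n-1,t}|\le\eta_1\,.
\end{equation}
The constants $C$ below are independent of $n$ and of the small number $\epsilon_1$.

For $n=1$, the claim holds by continuity. Assume it up to level $n$, and let $|t|\le\epsilon_1\Delta^{-n-1}$. Proposition~\ref{products} gives $\|v_{n,s}\|_1\le C\Delta^n$ for $|s|\le|t|$. So $\beta_{n,s}$ exists for these $s$, and $|\beta_{n,s}|\le C\epsilon_1\le\eta_1$. Thus $F_{n+1,s}$ is defined, and $\|v_{n+1,s}\|_1\le C\Delta^{n+1}$. Integrating in $s$, we find
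\begin{equation}\label{C1close}
\|F_{n+1,t}-F_{n+1}\|_{C^1}\le C\epsilon_1\,.
\end{equation}

To pass from $C^1$ to $C^2$, we bound $\tau_k=\|D^3F_{k,t}\|_\infty$. For a step with $p=2$, the terms of $D^3\widehat F$ which contain $D^3F$ are
$$
D\Lambda^{-1}(x_2)\Bigl(D^3F(x_1)\,(D(F\circ\Lambda))^{\otimes3}+DF(x_1)\,D^3F(x_0)\,(D\Lambda)^{\otimes3}\Bigr)\,.
$$
This is linear in $D^3F$. With the coefficients of $(F_*,\Lambda_*)$, its norm is at most
$$
\max\Bigl(\frac1{8|\lambda|}+|\lambda|\,,\ \frac1{8\sigma}\Bigr)=\frac78\,.
$$
All other terms are controlled by the $C^2$ norm of $F$ and the $C^3$ norms of $\Lambda^{\pm1}$. So, if $\eta$ is small, then for $1\le k\le n$ we have $\tau_{k+1}\le0.9\,\tau_k+C_1$ at regular levels and $\tau_{k+1}\le C_1\tau_k+C_1$ at the others, where $C_1=C_1(B,K)$. If $m$ is large in terms of $C_1$ and $K$, this gives $\tau_{n+1}\le C$. Interpolating with (\ref{C1close}), we get $\|F_{n+1,t}-F_{n+1}\|_{C^2}\le C\sqrt{\epsilon_1}$. This proves (\ref{close}) for small $\epsilon_1$.

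\smallskip
{\bf Step 2: Differentiating the renormalised observables.}

Put $\varphi_{0,t}=\varphi$ and $\varphi_{n+1,t}=\LL_{n,t}\varphi_{n,t}$. With $H_{n,t}=\Lambda_{0,t}\circ\cdots\circ\Lambda_{n-1,t}$, we have
\begin{equation}\label{birk}
\varphi_{n,t}=\frac1{P_n}\sum_{j<P_n}\varphi\circ f_t^j\circ H_{n,t}\,,\qquad f_t^{P_n}\circ H_{n,t}=H_{n,t}\circ F_{n,t}\,.
\end{equation}
Let $n\ge1$ and $|t|\le\epsilon_1\Delta^{-n}$. By Step~1 and Proposition~\ref{products},
\begin{equation}\label{rates}
\|v_{n,t}\|_1\le C\Delta^n\,,\qquad\|\varphi_{n,t}\|_2\le C\rho^n\,.
\end{equation}
The chain rule shows that $w_{k,t}=\partial_t\varphi_{k,t}$ satisfies
\begin{equation}\label{w}
w_{0,t}=0\,,\qquad w_{k+1,t}=\LL_{k,t}w_{k,t}+r_{k,t}(v_{k,t},\varphi_{k,t})\,,\quad k<n\,.
\end{equation}
The last term is $O(\gamma^k)$ in $C^1$, by (\ref{r}) and (\ref{rates}). The third bound of Proposition~\ref{products} then gives $\|Dw_{k,t}\|_\infty\le C\gamma^k$. Since $\LL_{k,t}$ takes averages, $|w_{k+1,t}(0)-w_{k,t}(0)|\le C\gamma^k$. Therefore
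\begin{equation}\label{cauchy}
|w_{n,t}(0)-w_{k,t}(0)|\le C\gamma^k\,,\qquad1\le k\le n\,.
\end{equation}
At $t=0$, (\ref{mu}) and (\ref{w}) show that $\int w_{k,0}\,d\mu_k$ is the sum of the first $k$ terms of (\ref{psi1}). Hence
\begin{equation}\label{limit}
|w_{k,0}(0)-\Psi_1|\le C\gamma^k\,.
\end{equation}

A rough bound on second derivatives will be enough. Differentiating the recursions once more gives
\begin{align*}
\|\partial_t^2F_{k+1,t}\|_\infty+|\partial_t^2\beta_{k,t}|&\le C\bigl(\|\partial_t^2F_{k,t}\|_\infty+\Delta^{2k}\bigr)\,,\\
\|\partial_t^2\varphi_{k+1,t}\|_\infty&\le\|\partial_t^2\varphi_{k,t}\|_\infty+C\bigl(\|\partial_t^2F_{k,t}\|_\infty+\Delta^{2k}\bigr)\,.
\end{align*}
So $|\partial_tw_{k,t}(0)|\le C_2^k$ for some $C_2\ge\Delta$.

For small $t\ne0$, let $n=n(t)$ be the largest integer with $|t|\le\epsilon_1\Delta^{-n}$. Let $k$ be the largest integer with $C_2^k\le|t|^{-1/2}$, so that $1\le k\le n$. By (\ref{cauchy}) and (\ref{limit}), there is $\xi>0$ such that, for $|s|\le|t|$,
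$$
|w_{n,s}(0)-\Psi_1|\le C\gamma^k+C_2^k|t|\le C|t|^\xi\,.
$$
Integration gives $\varphi_{n,t}(0)=\varphi_{n,0}(0)+t\Psi_1+O(|t|^{1+\xi})$. By (\ref{rates}), the oscillations of $\varphi_{n,t}$ and $\varphi_{n,0}$ are at most $C\rho^n=C\gamma^n\Delta^{-n}=O(|t|^{1+\xi})$. Also $\int\varphi_{n,0}\,d\mu_n=\int\varphi\,d\mu_0$. We conclude that
$$
\sup_B\Bigl|\varphi_{n,t}-\int\varphi\,d\mu_0-t\Psi_1\Bigr|\le C|t|^{1+\xi}\,.
$$
Since $F_{n,t}(B)\subset B$, it follows from (\ref{birk}) that
\begin{equation}\label{enter}
\mbox{(\ref{expansion}) holds for every $x$ whose $f_t$-orbit enters $H_{n(t),t}(B)$.}
\end{equation}
For $t=0$, the same is true of orbits which enter every $H_{n,0}(B)$.

\smallskip
{\bf Step 3: Orbits reach the level $n(t)$.}

We now use that all levels $n\ge1$ are regular. We have $g^2(I)\subset[\lambda,1]$, and $[\lambda,|\lambda|]$ lies in the interior of $\lambda I$. By (\ref{gbounds}), the only $g$-orbit which stays in $[|\lambda|,1]$ is the repelling fixed point $x_*$. So if the $F_*$-orbit of $x\in B$ avoids the interior of $\Lambda_*(B)$, then $F_*^2(x)=(x_*,0)$.

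The fixed point $(x_*,0)$ is hyperbolic, with one unstable direction. Choose a neighbourhood $V$ of it such that, for all $F$ close to $F_*$ in $C^1$, orbits staying in $V$ lie on the local stable manifold of the continued fixed point. If $\eta$ is small, then for every good step, each $x$ whose $F$-orbit avoids $\Lambda(B)$ satisfies $F^2(x)\in V$. Indeed, a limit of counterexamples as $\eta\to0$ would contradict the previous paragraph. Applying this to all iterates of $x$, we see that the orbit ends on the local stable manifold.

By (\ref{mu}), each point of the attractor enters the interior of $\Lambda_0(B)$ within $p_0$ iterates. So there is a neighbourhood $U$ all of whose points enter $H_{1,t}(B)$ under $f_t$, for small $t$. Apply the above alternative successively at the levels $1,\ldots,n(t)-1$, or at all levels if $t=0$. The orbit of $x\in U$ either satisfies (\ref{enter}), or lands on the local stable manifold of a cycle with one unstable direction. These manifolds have codimension one. If $\det Df_t\ne0$ almost everywhere, their preimages have zero Lebesgue measure. Finally, Proposition~\ref{abel} identifies $\Psi_1$ with the Abel limit.
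\end{proof}

\section{Cantor sets of linear response in the logistic family}\label{logistic}

We consider $q_a$ on $[-1,1]$, for $0<a\le2$, so that $v(x)=-x^2$. Standard facts on this family can be found in \cite{dMvS}. A {\it window} is the closed interval of parameters which are renormalisable with a given combinatorial type. It runs from the birth of a cycle to the parameter where the return map is full.

\begin{theorem}\label{cantor}
Every window contains a Cantor set $\Omega$ of infinitely renormalisable parameters, of positive Hausdorff dimension, with the following property. Let $\varphi$ be $C^2$. For $a\in\Omega$, the susceptibility function of $q_a$ has an Abel limit $\Psi_1(a)$. There are $C,\xi>0$ such that, for all $a\in\Omega$, all $a'\in(0,2]$, and Lebesgue almost every $x$,
$$
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{k<N}\varphi(q_{a'}^k(x))-\RR(a)-(a'-a)\Psi_1(a)\Bigr|\le C|a'-a|^{1+\xi}\,.
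$$
In particular, $\RR|_\Omega$ extends to a $C^{1+\xi}$ function whose derivative on $\Omega$ is $\Psi_1$. The same expansion holds, with $C$ depending on $a$, whenever $q_a$ has a Feigenbaum attractor with a tower centred at the critical point, for instance at $a=a_\infty$.
\end{theorem}

We use two results from \cite[\S1]{Ly}, the first of which goes back to Sullivan and McMullen. Fix finitely many pairwise disjoint windows, and consider the parameters which are infinitely renormalisable with these types only.
\begin{itemize}
\item There is a compact set of analytic maps on which renormalisation is topologically conjugate to the two-sided full shift on these types. The renormalisations of $q_a$ are asymptotic to the orbits in this horseshoe with the same forward itinerary. The convergence is uniform in $a$, on a complex neighbourhood of $[-1,1]$.
\item If there are at least two types, these parameters form a Cantor set of positive Hausdorff dimension.
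\end{itemize}

\begin{proof}
Write the type of the window as a word $\mathsf w$ in indecomposable types. Let $\mathsf D$ and $\mathsf T$ denote doubling and tripling. Consider all parameters $a$ whose itinerary uses only $\mathsf D$, $\mathsf T$ and the letters of $\mathsf w$. Their renormalisations give towers with $\Lambda_n(x)=F_n^{p_n}(0)\,x$, so that $F_n(0)=1$.

On the horseshoe, $F(1)>-1$ and $0<|F^p(0)|<1$. By compactness, we may choose $\iota$ small, and merge a fixed number of levels into level $0$, so that all these towers have a common bound. The choice of $\iota$ fixes $B$ and $\eta$.

The point of the horseshoe with constant itinerary $\mathsf D$ is $g$. So, after merging a further fixed number of levels, there is $k$ such that a level is regular whenever all letters within distance $k$ of it are $\mathsf D$. Take a common bound $K\ge2(|\mathsf w|+1+2k)$, and let $m=m(B,K)$. Let $\Omega$ be the set of parameters whose itinerary is an infinite concatenation of the two words
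$$
\mathsf w\,\mathsf D^m\,\mathsf T\qquad\mbox{and}\qquad\mathsf w\,\mathsf D^{m+1}\,\mathsf T\,.
$$
These words define two disjoint subwindows of the given window, so $\Omega$ is a Cantor set of positive dimension.

For $a\in\Omega$, the tower is admissible. So Proposition~\ref{abel} and (\ref{enter}) apply to $f_t=q_{a+t}$. The constants are uniform on $\Omega$, because $p_0$ and $\Lambda_0^{\pm1}$ are uniformly bounded. As $d=1$, the set $H_{n,t}(B)$ is an interval centred at the critical point. Almost every orbit of $q_{a+t}$ either enters this interval or converges to a nonrepelling cycle, and such a cycle attracts the critical point \cite{dMvS}. In the second case, the orbit has the same time averages as the critical point, to which (\ref{enter}) applies.

This proves the expansion for small $a'-a$. For the other $a'$, it suffices to enlarge $C$. The same argument applies to a Feigenbaum attractor. Exchanging $a$ and $a'$ in $\Omega$ gives $|\Psi_1(a)-\Psi_1(a')|\le2C|a-a'|^\xi$, so Whitney's extension theorem applies.
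\end{proof}

\section{Necessity of the assumptions}\label{necessity}

Say that {\it linear response holds at $a_0$} if, for each $\varphi\in C^2$, there are numbers $R$ and $R'$ such that $\RR(a)=R+R'(a-a_0)+o(|a-a_0|)$ along the parameters which have a physical measure. The next result complements Theorem~\ref{cantor}. Its proof uses the known mechanism of statistical instability, as in \cite{Th} and \cite{DT}.

\begin{theorem}\label{nec}
If linear response holds at $a_0$, then $q_{a_0}$ is hyperbolic or infinitely renormalisable.
\end{theorem}

\begin{proof}
Suppose that it is neither. Assume first that $q_{a_0}$ has a cycle $O$ of multiplier $-1$. Period doublings in the logistic family are nondegenerate. So the attracting cycle is within $O(|a-a_0|)$ of $O$ on one side of $a_0$, and at a distance comparable to $|a-a_0|^{1/2}$ on the other. If $\varphi=\operatorname{dist}(\cdot,O)^2$ near $O$, then $\RR$ is not differentiable at $a_0$.

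In the remaining cases, we show that $\RR$ has no limit at $a_0$ for some $\varphi$. By kneading theory and the density of hyperbolicity (\cite{GSw}, \cite{Ly0}), the maximal intervals on which the entropy is constant and larger than $\log\sqrt2$ are windows. The same holds for the return maps inside each window. Let $W$ be the smallest window containing $a_0$ in its interior, or the whole parameter interval if there is none. If $a_0$ is the last parameter of the doubling subwindow of $W$, replace $W$ by this subwindow. Let $Q_a$, $a\in W$, be the return map on the central restrictive interval. Then $h_{top}(Q_{a_0})>\log\sqrt2$, and $h_{top}(Q_a)$ is not constant on any interval $V$ which is a neighbourhood of $a_0$ in $W$.

Take $V$ small. Let $\zeta(a)$ be either the orientation reversing fixed point of $Q_a$, or a point of its cycle of period two. It is repelling, with negative multiplier, and depends analytically on $a\in V$. The exponential growth rate of $\#Q_a^{-k}(\zeta(a))$ is $h_{top}(Q_a)$, by the Milnor--Thurston semiconjugacy to a mixing tent map. If the critical orbit missed $\zeta(a)$ for all $a\in V$, these preimages would be simple, and their number would be constant on $V$. This is impossible, so $Q_{a_1}^j(0)=\zeta(a_1)$ for some $a_1\in V$ and some $j$. This relation does not hold identically in $a$, since hyperbolic parameters are dense.

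The preimages of $0$ under $Q_{a_1}$ are dense. Choose one near $\zeta(a_1)$, continue it in $a$, and pull it back $k$ times around the cycle. We obtain preimages $y_k(a)$ of $0$ which converge to $\zeta(a)$ from alternate sides, uniformly near $a_1$. The intermediate value theorem gives parameters $a\to a_1$ with $Q_a^j(0)=y_k(a)$ and $k\to\infty$. These parameters are superstable, and their physical measures converge to the invariant measure on the orbit of $\zeta(a_1)$. Now let $V$ shrink. The two choices of $\zeta$ give two different limits of physical measures at $a_0$.
\end{proof}

\begin{remark}\label{baire}
Let $Z$ be the set of nonisolated nonhyperbolic parameters. Every neighbourhood of a point of $Z$ contains a window, so linear response holds on a dense subset of $Z$ by Theorem~\ref{cantor}. This subset is meagre in $Z$. Indeed, by uniform boundedness, linear response at $a_0$ implies that for some $C$ the physical measures of all hyperbolic $a,a'$ are within $C(|a-a_0|+|a'-a_0|)$ of each other in $(C^2)^*$. For fixed $C$, this is a closed condition on $a_0$. By the proof above, it fails at the finitely renormalisable points of $Z$, which are dense in $Z$. Since infinitely renormalisable parameters are residual in $Z$, the converse of Theorem~\ref{nec} is false.
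\end{remark}

In \cite{BS1}, the physical measure is differentiable as a Radon measure. At a Feigenbaum attractor, the smoothness of the observable is essential:

\begin{proposition}\label{C1}
There is $\varphi\in C^1$ such that $\RR$ is not Lipschitz at $a_\infty$.
\end{proposition}

\begin{proof}
Let $J_w$, $w\in\{0,1\}^n$, be the convex hulls of the $2^n$ pieces of the attractor at the $n$-th doubling. Each has $\mu_0$-mass $2^{-n}$. They are the images of intervals of length about $|J|$ under the $n$-fold compositions of two sequences of maps, which converge in $C^1$ to the maps $s\mapsto\lambda s$ and $h$ from the proof of Lemma~\ref{L}. Since $|\lambda|+\lambda^2>0.55$, (\ref{h}) gives $\sum_w|J_w|\ge c\,0.55^n$. By bounded geometry \cite{dMvS}, there is $c_1>0$ such that the $2c_1|J_w|$-neighbourhoods $J_w''$ of the $J_w$ are pairwise disjoint. Let $J_w'$ be the $c_1|J_w|$-neighbourhoods.

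Let $a_n$ be the superstable parameter of period $2^{n-1}$ in the cascade, and let $\nu_n$ be its physical measure. If $\nu_n(J_w')=0$, take a bump function $\chi_w$ equal to $1$ on $J_w$ and supported in $J_w'$. Otherwise $\nu_n(J_w')\ge2\cdot2^{-n}$, and we take $\chi_w\le0$ equal to $-1$ on $J_w'$ and supported in $J_w''$. In both cases, $\int\chi_w\,d(\mu_0-\nu_n)\ge2^{-n}$. The functions $\sum_w|J_w|\chi_w$ can be taken bounded in $C^1$, so
$$
\|\mu_0-\nu_n\|_{(C^1)^*}\ge c\,0.275^n\,.
$$
On the other hand, $|a_n-a_\infty|=O(\delta^{-n})$ by \cite{Ly}, and $\delta^{-1}<0.275$. The uniform boundedness principle provides $\varphi$.
\end{proof}

\appendix

\section{An auxiliary lemma on products of operators}

The argument below is in the spirit of Keller and Liverani \cite{KL}.

\begin{lemma}\label{aux}
Let $|\cdot|\le\|\cdot\|$ be two seminorms on a vector space. Let $M_*$ be a linear operator, bounded for $|\cdot|$, with $|M_*^nu|\le C_0\theta^n\|u\|$ for all $n$. Given $\Theta>\theta$ and $K_0$, there are $\eta_0>0$ and $C$ such that any linear operators $M_j$ with
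$$
\|M_ju\|\le\theta\|u\|+K_0|u|\,,\qquad|(M_j-M_*)u|\le\eta_0\|u\|
$$
satisfy $\|M_n\cdots M_1u\|\le C\Theta^n\|u\|$ for all $n$.
\end{lemma}

\begin{proof}
Put $u_n=M_n\cdots M_1u$, so that $\|u_{j+1}\|\le(\theta+K_0)\|u_j\|$. For $n\ge k$,
$$
u_n=M_*^ku_{n-k}+\sum_{j=n-k+1}^nM_*^{n-j}(M_j-M_*)u_{j-1}\,.
$$
Hence $|u_n|\le(C_0\theta^k+C_k\eta_0)\|u_{n-k}\|$, with $C_k$ independent of $\eta_0$. Choose $k$, and then $\eta_0$, so that $K_0(C_0\theta^k+C_k\eta_0)\le(\Theta-\theta)\Theta^k$. Then
$$
\|u_{n+1}\|\le\theta\|u_n\|+(\Theta-\theta)\Theta^k\|u_{n-k}\|\,,
$$
and the claim follows by induction.
\end{proof}

\section{Feigenbaum attractors in higher dimensions}\label{appB}

We prove Proposition~\ref{examples}. Let $\mathcal O$ be the $r$-neighbourhood of $I$ in $\complex$, and put $\mathcal D=\mathcal O\times\{|y|<2\}$. By (\ref{gbounds}), if $r$ is small then $\Lambda_*$ and $S$ map $\overline{\mathcal D}$ into $\mathcal D$. Let $\mathcal B$ be the Banach space of real holomorphic maps $\mathcal D\to\complex^d$ which are continuous on $\overline{\mathcal D}$. Let $\bar x$ be the zero of $g$ in $(0,1)$. By (\ref{FC}), it is the fixed point of the contraction $x\mapsto g(\lambda x)$, with multiplier $\lambda$.

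Call $F=(F^{(1)},F^{(2)})\in\mathcal B$ {\it normalised} if $F^{(1)}(0)=1$, $\partial_xF^{(1)}(0)=0$, and $F^{(2)}(x,0)=O((x-\bar x)^3)$. For $F$ near $F_*$, there is a unique map near $\Lambda_*$ of the form
$$
\Lambda_F(x,y)=(c+\ell x,\ \sigma y+Y(x))\,,\qquad\deg Y\le2\,,
$$
such that $\mathcal TF=\Lambda_F^{-1}F^2\Lambda_F$ is normalised. This follows from the implicit function theorem. At $F_*$, the first two conditions determine $(c,\ell)$, because the critical point of $g^2$ at $0$ is nondegenerate. The third determines $Y$, because the second component is $-\sigma^{-1}Y(g(x))$ and $g'(\bar x)\ne0$. The operator $\mathcal T$ is smooth near its fixed point $F_*$, and its derivative there is compact.

The image of $D\mathcal T(F_*)$ is tangent to the normalised maps. On this tangent space, $c$ and $Y$ do not vary to first order, and the variation of $\ell$ contributes a multiple of $e\in E$. We use the decomposition from the proof of Lemma~\ref{A}.

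On the second component, the derivative is $v_2\mapsto\sigma^{-1}v_2\circ S$. Since $v_2(\cdot,0)$ vanishes to order three at $\bar x$, the spectral radius is at most $|\lambda|^3/\sigma<1$. On the first component modulo $E$, it is the operator (\ref{quot}), acting on functions $u=O(|x|^3+|y|)$. Its spectral radius is at most $\max(|\lambda|,\sigma/\lambda^2)<1$. On $E$, it is $DT(g)$. Lanford's space is dense in this subspace, so the spectral subspace for the eigenvalues of modulus at least one is his unstable line.

Thus $F_*$ is a hyperbolic fixed point of $\mathcal T$. Its local stable manifold is a hypersurface, and each map on it has a tower converging to $(F_*,\Lambda_*)$. For large $k$, the curve $a\mapsto(T^kq_a,0)$ crosses this hypersurface transversally at $a_\infty$ (\cite{EW}, \cite{Ly}). Put $p_0=2^k$ and $\Lambda_0(x,y)=(q_a^{p_0}(0)\,x,\,y)$. As $s\to0$, the continuous curves $a\mapsto\Lambda_0^{-1}f_{a,s}^{p_0}\Lambda_0$ converge to this curve in $\mathcal B$, uniformly near $a_\infty$. So they meet the hypersurface at parameters $a(s)\to a_\infty$. \qed

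\end{document}
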